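\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introremark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{P\'olya's inequality on double covers of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

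\begin{document}

\begin{abstract}
We prove that the Dirichlet P\'olya inequality can fail for a planar
membrane which covers no point more than twice. Every bounded connected
open set in the plane is approximated by smooth domains that have a
connected two-sheeted covering $\Omega$ with
$|\Omega|\lambda_k(\Omega)<0.998\cdot4\pi k$ for some $k$. There are also
counterexamples that overlap themselves only inside an arbitrarily small
disk. The proof uses the real structure of the Aharonov--Bohm operator with
flux one half at each point of a hexagonal lattice. The case of one sheet
is P\'olya's conjecture itself, and for domains with holes we do not
settle it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns flat membranes that are immersed in the plane but need
not be embedded. We ask whether P\'olya's eigenvalue inequality depends on
embeddedness once holes are present.

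For a bounded open set $\Omega\subset\R^2$ with area $|\Omega|$, let
$\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ be the eigenvalues of
the Dirichlet Laplacian. P\'olya~\cite{polya1954} conjectured that
\begin{equation}\label{eq:polya}
 |\Omega|\lambda_k(\Omega)\geq4\pi k\qquad(k\geq1),
\end{equation}
and he proved this for tiles~\cite{polya1961}. For arbitrary $\Omega$, the
bounds of Berezin~\cite{berezin} and Li and Yau~\cite{liyau} give one half
of the right-hand side, and Speciel~\cite{speciel} has reached two thirds.
Filonov, Levitin, Polterovich and Sher established \eqref{eq:polya} for
disks~\cite{flpsballs} and annuli~\cite{flpsannuli}.

Tang and Wang~\cite[Theorem~1.2]{tangwang} recently proved
\eqref{eq:polya} for every bounded simply connected domain. The remaining
planar problem is therefore about holes. In this direction, Liu and
Zhang~\cite{liuzhang} proved the Dirichlet and Neumann inequalities for
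thin neighborhoods of polygonal graphs with any number of cycles. They also
approximated an arbitrary domain by smooth domains satisfying both.

Both sides of \eqref{eq:polya} make sense when $\Omega$ is a surface with
an immersion into $\R^2$. We pull back the Euclidean metric, so that area
is counted with multiplicity and the Laplacian is locally the usual one.
The simplest examples are the finite coverings of a planar domain $G$. If
$G$ is simply connected, such a covering is a disjoint union of copies of
$G$, and \eqref{eq:polya} follows from the theorem of Tang and Wang. Our
main result is that two sheets are enough to violate \eqref{eq:polya} when
$G$ has holes.

\begin{theorem}\label{thm:cover}
Let $U\subset\R^2$ be a nonempty bounded connected open set and let
$\delta>0$. For every sufficiently large $k$ there are a domain $G$ with
$C^\infty$ boundary, satisfying $\overline G\subset U$ and
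$|U\setminus G|<\delta$, and a connected two-sheeted covering
$\Omega\to G$ such that
\[
 |\Omega|\lambda_k(\Omega)<0.998\cdot4\pi k.
\]
\end{theorem}

\begin{introremark}
The covering is unbranched, so $\Omega$ is a smooth flat surface. The
number of sheets cannot be lowered without disproving P\'olya's conjecture,
and we do not decide that conjecture for multiply connected domains. The
theorem does show that no argument can prove it which applies equally to
double covers. The constant $0.998$ is not optimized.
\end{introremark}

Other geometries in which \eqref{eq:polya} fails are known. It fails on
some flat cylinders, see Freitas and Wang~\cite{freitaswang}, but these
admit no isometric immersion into the plane. It also fails in a constant
magnetic field, by a theorem of Frank, Loss and Weidl~\cite{flw}.

Closer to our setting are Aharonov--Bohm operators, whose magnetic field
vanishes away from finitely many poles. Frank and
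Hansson~\cite{frankhansson} found numerical evidence for \eqref{eq:polya}
in examples with one pole. The inequality has since been proved for the
disk with a central pole~\cite{flpsab} and, by Li~\cite{lishell}, for
circular annuli. For a finite set $Z$, let $\lambda_k^-(U,Z)$ be the $k$th
Dirichlet eigenvalue of the Aharonov--Bohm operator on $U$ with flux $1/2$
at each point of $Z$. These are the eigenvalues of the odd functions on a
double cover (see Section~\ref{subsec:covers}). Theorem~\ref{thm:cover}
will be deduced from the following statement.

\begin{theorem}\label{thm:flux}
Let $U\subset\R^2$ be a nonempty bounded open set. For every sufficiently
large $k$ there is a finite set $Z\subset U$ such that
\[
 |U|\,\lambda_k^-(U,Z)<0.996\cdot4\pi k.
\]
\end{theorem}

Our last result confines the self-overlap to a small set.

\begin{theorem}\label{thm:overlap}
Let $U\subset\R^2$ be a bounded connected open set and let $B$ be an open
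disk with $\overline B\subset U$. There are a compact connected surface
$\overline\Omega$ with smooth boundary and an immersion
$\overline\Omega\to U$ with the following properties. Points of $B$ have at
most two preimages, all other points have at most one, and
$|\Omega|\lambda_k(\Omega)<4\pi k$ for some $k$.
\end{theorem}

Here is the idea of the proof. We put the poles on a hexagonal lattice and
multiply the square root of its Weierstrass sigma function by states of the
lowest Landau level. The resulting odd functions have exactly the density
that Weyl's law assigns to their mean energy. This alone gives no
counterexample, because some of them have larger energy. At flux one half,
however, complex conjugation is a symmetry, and taking real parts lowers
the energy substantially. The gain vanishes at a single point of the
Brillouin zone. We discard about eight percent of the states near that
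point and add a small oscillating correction. The remaining states lie
below the Weyl line.

Several ingredients are borrowed. Powers of the sigma function were used by
Geyler and \v S\v tov\'\i\v cek~\cite{geylerstovicek} to construct zero
modes of Pauli operators with a lattice of fluxes, following the
factorization of Aharonov and Casher~\cite{aharonovcasher}. The relation
between half-integer flux, real functions and double covers is explained
in~\cite{hhoo}. Passing from a density of states to a counterexample on a
bounded set is the strategy of~\cite{flw}, and our correction is modeled on
the first corrector of periodic homogenization. The work done here is the
exact evaluation of the gain from taking real parts, and the estimate
showing that it exceeds all losses. Every numerical constant below is
obtained by evaluating an explicit elementary expression.

Section~\ref{sec:preliminaries} introduces the covers, the Landau levels
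and the sigma function. Section~\ref{sec:sigma} proves two estimates for
the latter, and Section~\ref{sec:energy} computes the energy of the trial
functions. These are combined into a counting theorem in
Section~\ref{sec:counting}. Theorems~\ref{thm:cover} and~\ref{thm:flux} are
proved in Section~\ref{sec:domains}, and Theorem~\ref{thm:overlap} in
Section~\ref{sec:overlap}.

\section{Preliminaries}\label{sec:preliminaries}

We identify $\R^2$ with $\C$ and write $\partial=\partial/\partial z$ and
$\bar\partial=\partial/\partial\bar z$. The mean value of a doubly periodic
function $F$ is denoted by $\av F$.

\subsection{Double covers and half-integer flux}\label{subsec:covers}
For a finite set $Z\subset\C$ and a bounded open set $U$, put
\[
 p_Z(z)=\prod_{p\in Z}(z-p),\qquad
 X_Z(U)=\{(z,s):z\in U\setminus Z,\ s^2=p_Z(z)\}.
\]
Projection to $z$ makes $X_Z(U)$ a double cover of $U\setminus Z$.
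Dirichlet eigenvalues are always defined by the min--max principle over
smooth functions of compact support. Functions on $X_Z(U)$ split into even
and odd parts under $s\mapsto-s$, and this splitting is orthogonal for both
the $L^2$ norm and the energy.

Points have capacity zero, so the even part has the eigenvalues
$\lambda_k(U)$. If $v$ is odd, then $\tilde v=(s/|s|)v$ is a function on
$U\setminus Z$, and
\[
 |\nabla v|=|(\nabla-iA_Z)\tilde v|,\qquad A_Z=\tfrac12\nabla\arg p_Z.
\]
Hence the odd part has the eigenvalues $\lambda_k^-(U,Z)$.

Suppose that $Q$ is simply connected and that $g$ is holomorphic on $Q$,
with simple zeros exactly at $Z\cap Q$. Then $g/p_Z$ has a holomorphic
square root on $Q$. Thus $X_Z(Q)$ is the Riemann surface of $\sqrt g$ over
$Q\setminus Z$. In particular it depends only on $Z\cap Q$.

\subsection{The lattice and the Landau levels}
Let $L$ be a hexagonal lattice whose fundamental cell has area $\pi/2$, and
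put
\[
 \Gamma=2L,\qquad e_\gamma(z)=e^{\gamma\bar z-\bar\gamma z}.
\]
The functions $e_\gamma$, $\gamma\in\Gamma$, are the characters of $\C/L$,
and $\bar\partial e_\gamma=\gamma e_\gamma$,
$\partial e_\gamma=-\bar\gamma e_\gamma$. We use throughout the constants
\[
 x=\frac{4\pi}{\sqrt3}=7.255197\ldots,\qquad
 \eta=e^{-x/4}=0.163033\ldots
\]
The nonzero vectors of $\Gamma$ lie in the shells
$\Gamma_n=\{\gamma:|\gamma|^2=nx\}$. The first shells have
$n=1,3,4,7,9,12$ and cardinalities $r(n)=6,6,6,12,6,6$, and always
$r(n)\leq6n$. Write
\[
 c_n=\sum_{\gamma\in\Gamma_n}e_\gamma,\qquad c=c_1.
\]
Adding vectors of two shells gives
\begin{equation}\label{eq:products}
 c^2=6+2c_1+2c_3+c_4,\quad
 cc_3=2c_1+2c_4+c_7,\quad
 cc_4=c_1+2c_3+c_7+c_9.
\end{equation}

For $b=1,2$ define
\begin{gather*}
 a_b=\bar\partial+\tfrac b2z,\qquad a_b^*=-\partial+\tfrac b2\bar z,\qquad
 (T^b_\gamma f)(z)=e^{b(\bar\gamma z-\gamma\bar z)/2}f(z-\gamma),\\
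 (P_bf)(z)=\frac b\pi\int_\C
 e^{b(z\bar\zeta-|z|^2/2-|\zeta|^2/2)}f(\zeta)\,d\zeta ,
\end{gather*}
where $d\zeta$ is area measure. We omit the index $b$ when it equals $1$.
One has $[a_b,a_b^*]=b$. The magnetic translations $T^b_\gamma$ commute
with $a_b$, $a_b^*$ and $P_b$, and
\begin{equation}\label{eq:cocycle}
 T_\gamma T_{\gamma'}=e^{i\im(\bar\gamma\gamma')}T_{\gamma+\gamma'}.
\end{equation}
The operator $P_b$ acts on bounded functions. It reproduces those in the
kernel of $a_b$, which are the bounded functions $F(z)e^{-b|z|^2/2}$ with
$F$ entire; see~\cite[Section~1.6]{folland}.

Fix an even integer $N$. Let $\cH_b$ be the space of smooth functions
invariant under $T^b_\ell$ for all $\ell\in NL$, with the inner product
$(f,g)=\av{\bar fg}$. The lowest Landau level is $\cF_b=\cH_b\cap\ker a_b$.
On $\cH_b$, the operators $a_b$ and $a_b^*$ are adjoint to each other, and
$P_b$ is the orthogonal projection onto $\cF_b$. The elements of $\cF_b$
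are theta functions, and $\dim\cF_b$ is $b/\pi$ times the area of $\C/NL$.
In particular,
\begin{equation}\label{eq:dimension}
 \dim\cF_1=N^2/2.
\end{equation}
Applying the reproducing formula at the point $z+\gamma/b$ gives
\begin{equation}\label{eq:toeplitz}
 P_b(e_\gamma f)=e^{-|\gamma|^2/(2b)}\,T^b_{-\gamma/b}f
 \qquad(f\in\cF_b,\ \gamma\in\Gamma).
\end{equation}
Products of two elements of $\cH_1$ lie in $\cH_2$, and
\[
 a_2(fg)=(af)g+f\,ag,\qquad a_2^*(fg)=(a^*f)g+f\,a^*g.
\]

\subsection{The sigma function}
Let $\sigma$ be the Weierstrass sigma function of $L$. It is entire, with
simple zeros exactly at $L$. By hexagonal symmetry and Legendre's relation,
\[
 \sigma(z+\ell)=\epsilon(\ell)\,e^{2\bar\ell(z+\ell/2)}\sigma(z)
 \qquad(\ell\in L),
\]
where $\epsilon(\ell)=1$ for $\ell\in2L$ and $\epsilon(\ell)=-1$ otherwise.
Put
\[
 \Sigma(z)=C_0\,\sigma(z)e^{-|z|^2},\qquad w=|\Sigma|,\qquad W=w^2.
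\]
Then $T^2_\ell\Sigma=\epsilon(\ell)\Sigma$, so $\Sigma\in\cF_2$. The
function $w$ is Lipschitz, $L$-periodic, and invariant under the rotations
and reflections of $L$. We choose $C_0>0$ so that $\av W=1$. It follows
that $\av w\leq1$.

By \eqref{eq:toeplitz}, $P_2(e_\gamma\Sigma)=\widehat W(\gamma)\Sigma$, and
$W=\sum_{\gamma\in\Gamma}\widehat W(\gamma)e_\gamma$, where
\begin{equation}\label{eq:What}
 \widehat W(\gamma)=\epsilon(\gamma/2)\,e^{-|\gamma|^2/4}.
\end{equation}
On the shells $\Gamma_1,\Gamma_3,\Gamma_4$ these coefficients are
$-\eta,-\eta^3,\eta^4$.

\section{Two estimates for the sigma function}\label{sec:sigma}

The Fourier coefficients of $w$ are not explicit, but they satisfy a
quadratic identity that will be enough for us. For periodic $F$ write
\[
 [F]=\frac{\av{wF}}{\av w},\qquad \omega_\gamma=[e_\gamma].
\]
The numbers $\omega_\gamma$ are real. For $n\leq9$ the shell $\Gamma_n$ is
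a single orbit of the symmetry group of $L$, and we write $\omega_n$ for
the common value of $\omega_\gamma$ on it.

\begin{lemma}\label{lem:quadratic}
We have
\begin{equation}\label{eq:quadratic}
 \sum_{\gamma\in\Gamma\setminus\{0\}}(2|\gamma|^2-1)\,\omega_\gamma^2=1.
\end{equation}
In particular, $|\omega_\gamma|\leq1/9$ for $\gamma\neq0$.
\end{lemma}

\begin{proof}
Away from $L$ we have $\partial\bar\partial\log w=-1$, and hence
$\partial\bar\partial W=4|\partial w|^2-2w^2$. Since $W$ is smooth and
periodic, $2\av{|\partial w|^2}=\av{w^2}$. Parseval's formula turns this
into \eqref{eq:quadratic}. Each nonzero $\gamma$ has six rotated copies,
and $6(2x-1)>81$.
\end{proof}

The second estimate compares $W$ with the trigonometric polynomial $c$.

\begin{lemma}\label{lem:comparison}
We have $-3\leq c\leq6$. The set $\{c>4.4\}$ is contained in an ellipse
occupying less than the fraction $0.07921$ of $\C/L$. Outside this set,
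\begin{equation}\label{eq:Wlower}
 W\geq D\,(0.1732-0.00217\,D),\qquad D=6-c.
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1: the set where $c$ is large.}
Choose $\beta_1,\beta_2,\beta_3\in\Gamma_1$ with sum zero and write
$e_{\beta_j}=e^{i\vartheta_j}$, $|\vartheta_j|\leq\pi$. The angles
$\vartheta_1,\vartheta_2$ are linear coordinates on $\C/L$, and
\[
 c=2\sum_{j=1}^3\cos\vartheta_j=|1+e^{i\vartheta_1}+e^{-i\vartheta_2}|^2-3.
\]
This gives the bounds on $c$.

If $c>4.4$, then $|\vartheta_j|<\pi/2$ for each $j$, so
$\sum\vartheta_j=0$. Put $R=\sum\vartheta_j^2<12$. Then
$\sum\vartheta_j^4=R^2/2$, and
\[
 1.6>D\geq R-R^2/24.
\]
Thus $R<1.7239$. This ellipse in the $(\vartheta_1,\vartheta_2)$-plane
occupies the fraction $1.7239/(4\sqrt3\,\pi)<0.07921$ of the torus.

\step{Step 2: the lower bound.}
Let $D_n=r(n)-c_n\geq0$. Since $W(0)=0$, we have
$W=\sum\widehat W(\gamma)(e_\gamma-1)$. Apart from $\Gamma_4$, the positive
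coefficients in \eqref{eq:What} with $\gamma\neq0$ occur on shells with
$n\geq12$. Their total contribution is less than $10^{-8}$ in absolute
value. Hence
\[
 W\geq\eta D+\eta^3D_3-\eta^4D_4-10^{-8}.
\]
By \eqref{eq:products}, $2D_3=10D-D^2-D_4$. Also $D_4\leq4D$, because
$1-\cos2\vartheta\leq4(1-\cos\vartheta)$. Therefore
\[
 W\geq D\left(\eta+3\eta^3-4\eta^4-\tfrac12\eta^3D\right)-10^{-8}.
\]
Here $\eta+3\eta^3-4\eta^4>0.173207$ and $\eta^3/2<0.00217$. For $D\geq1.6$
this proves \eqref{eq:Wlower}.
\end{proof}

\section{Energy of the trial functions}\label{sec:energy}

From now on we fix
\begin{equation}\label{eq:parameters}
 \theta=0.917,\qquad t=\tfrac1{20}.
\end{equation}

\subsection{Real odd functions}
For $\psi\in\cH_1$ put
\[
 u=\overline\Sigma{}^{1/2}\psi,\qquad v_\psi=\re u.
\]
These are odd functions on the Riemann surface of $\sqrt\sigma$ over
$\C\setminus L$. At distance $r$ from $L$ they are $O(r^{1/2})$, with
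gradient $O(r^{-1/2})$. The function $u^2=\overline\Sigma\psi^2$ is
$NL$-periodic. Hence $v_\psi^2$ and $|\nabla v_\psi|^2$ are $NL$-periodic
functions on the plane.

\begin{lemma}\label{lem:energy}
For every $\psi\in\cH_1$,
\[
 \av{|\nabla v_\psi|^2-4\theta v_\psi^2}=2\cD(\psi)+2\re\cO(\psi),
\]
where
\begin{align*}
 \cD(\psi)&=\av{w\,(|a^*\psi|^2-\theta|\psi|^2)},\\
 \cO(\psi)&=\av{\overline\Sigma\,
 (\tfrac12\psi\,aa^*\psi-\tfrac12a^*\psi\,a\psi-\theta\psi^2)}.
\end{align*}
\end{lemma}

\begin{proof}
We have $2v_\psi^2=|u|^2+\re u^2$ and
$2|\nabla v_\psi|^2=|\nabla u|^2+\re(4\,\partial u\,\bar\partial u)$.
Since $\sigma$ is holomorphic, $\partial u=-\overline\Sigma{}^{1/2}a^*\psi$.

The field $\bar u\nabla u$ is periodic and bounded, and
\[
 |\partial u|^2-|\bar\partial u|^2
 =\bar\partial(\bar u\,\partial u)-\partial(\bar u\,\bar\partial u).
\]
So this difference has mean zero, and
$\av{|\nabla u|^2}=4\av{w|a^*\psi|^2}$.

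Next,
\[
 4\,\partial u\,\bar\partial u
 =-4\overline\Sigma\,a^*\psi\,\bar\partial\psi
  -2(\bar\partial\,\overline\Sigma)\,\psi\,a^*\psi .
\]
Add the $\bar\partial$-derivative of the smooth periodic function
$2\overline\Sigma\,\psi\,a^*\psi$. The mean does not change, and the result
is $2\overline\Sigma(\psi\,aa^*\psi-a^*\psi\,a\psi)$.
\end{proof}

We now specify $\psi$. Let
\[
 \chi=\sum_{\beta\in\Gamma_1}\frac{e_\beta}{\bar\beta},\qquad
 \text{so that}\qquad\partial\chi=-c,\qquad\bar\partial c=x\chi .
\]
Under the rotation $z\mapsto e^{i\pi/3}z$, the function $\chi$ is
multiplied by $e^{i\pi/3}$. For $f\in\cF_1$ write $f_j=(a^*)^jf$, so that
$af_j=jf_{j-1}$, and put
\begin{equation}\label{eq:trial}
 \psi_f=f_0+t\chi f_1.\qquad\text{Then}\qquad
 a^*\psi_f=(1+tc)f_1+t\chi f_2.
\end{equation}

\subsection{The Hermitian term}
Define the self-adjoint operator $S=\sum_{\beta\in\Gamma_1}T_\beta$ on
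$\cF_1$. Let $\Phi$ be the affine function with
\begin{equation}\label{eq:Phi}
 \Phi(-3)=0.243,\qquad\Phi(4.4)=0.137.
\end{equation}

\begin{lemma}\label{lem:hermitian}
If $f\in\cF_1$, $(f,f)=1$ and $-3\leq(f,Sf)\leq4.4$, then
\[
 \cD(\psi_f)\leq(f,\Phi(S)f).
\]
\end{lemma}

\begin{proof}
\step{Step 1: Fourier expansion.}
We have $ae_\gamma=e_\gamma(a+\gamma)$ and
$e_\gamma a^*=(a^*-\bar\gamma)e_\gamma$. Writing $y=|\gamma|^2$, we obtain
$(f_i,e_\gamma f_j)=H_{ij}\,(f,e_\gamma f)$ with
\[
 H_{00}=1,\quad H_{01}=-\bar\gamma,\quad H_{11}=1-y,\quad
 H_{12}=\bar\gamma(y-2),\quad H_{22}=y^2-4y+2.
\]
Insert \eqref{eq:trial} into $\cD$, expand the $L$-periodic factors in
Fourier series, and use \eqref{eq:toeplitz}. This gives
\begin{equation}\label{eq:expansion}
 \cD(\psi_f)=\av w\,\re\sum_{\gamma\in\Gamma}
 d(\gamma)\,e^{-|\gamma|^2/2}\,(f,T_{-\gamma}f),
 \qquad d(\gamma)=[e_{-\gamma}G_\gamma],
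\end{equation}
where
\begin{align*}
 G_\gamma={}&(1-y)(1+tc)^2+2t(y-2)\,\bar\gamma\chi\,(1+tc)
      +t^2(y^2-4y+2)|\chi|^2\\
 &-\theta\bigl(1-2t\bar\gamma\chi+t^2(1-y)|\chi|^2\bigr).
\end{align*}

\step{Step 2: the origin and the first shell.}
Put $h=x|\chi|^2$. Multiplying out and using \eqref{eq:products}, we find
\begin{gather*}
 h=6+c_1-c_3-c_4,\qquad ch=6+5c_1-c_4-2c_7-c_9,\\
 c^3=12+15c_1+6c_3+6c_4+3c_7+c_9 .
\end{gather*}
The coefficient $d_0=d(0)$ is
\[
 d_0=1-\theta+2t[c]+t^2[c^2]+\frac{(2-\theta)t^2}{x}[h].
\]
By rotational symmetry, $d(\beta)$ has the same value $d_1$ for all
$\beta\in\Gamma_1$. Sum over this shell, using $\sum e_{-\beta}=c$ and
$\sum\bar\beta e_{-\beta}=x\bar\chi$. We get
\begin{align*}
 6d_1={}&-(x-1+\theta)[c]-2t(x-1)[c^2]-t^2(x-1)[c^3]+2t(x-2+\theta)[h]\\
 &+t^2\left(2(x-2)+\frac{x^2-4x+2+\theta(x-1)}{x}\right)[ch].
\end{align*}
In particular $d_1$ is real. The origin and the first shell contribute
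$d_0+\eta^2d_1(f,Sf)$ to the sum in \eqref{eq:expansion}.

Since $[c_n]=r(n)\omega_n$, both $d_0$ and $d_1$ are affine functions of
$\omega_1,\omega_3,\omega_4,\omega_7,\omega_9$. The table lists their
coefficients with error at most $10^{-5}$. Its last row contains lower
bounds for the weights $\mu_n=r(n)(2nx-1)$.
\[
\begin{array}{l|rrrrrr}
 &1&\omega_1&\omega_3&\omega_4&\omega_7&\omega_9\\ \hline
 d_0&0.10024&0.63224&0.02776&0.01276&0&0\\
 d_1&-0.00250&-7.85519&-1.96209&-1.37365&-0.24215&-0.05272\\
 d_0+4.4\eta^2d_1&0.09995&-0.28644&-0.20171&-0.14789&-0.02832&-0.00617\\
 d_0-3\eta^2d_1&0.10044&1.25861&0.18422&0.12230&0.01931&0.00420\\ \hline
 \mu_n&&81&255&342&1206&777
\end{array}
\]
By Lemma~\ref{lem:quadratic}, $\sum\mu_n\omega_n^2\leq1$. The
Cauchy--Schwarz inequality therefore bounds any sum $\sum k_n\omega_n$ by
$(\sum k_n^2/\mu_n)^{1/2}$. For the third and fourth rows this square root
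is less than $0.0352$ and $0.1405$, respectively. Hence
\begin{equation}\label{eq:endpoints}
 d_0+4.4\eta^2d_1<0.1352,\qquad d_0-3\eta^2d_1<0.2410 .
\end{equation}

\step{Step 3: the other shells.}
Let $\gamma\in\Gamma_n$ with $n\geq3$, so that $y=nx$. The absolute values
of the Fourier coefficients of $c$ add up to $6$, and those of
$\bar\gamma\chi$ add up to $6\sqrt n$. For $G_\gamma$ the corresponding sum
is therefore at most
\[
 y\,(1+6t+6t\sqrt n)^2\leq1.104\,ny .
\]
Only the terms of $G_\gamma$ containing $t^2$ have a component along
$e_\gamma$. The coefficients of $e_\gamma$ in $c^2$, $\sqrt x\,c\chi$ and
$h$ have modulus at most $2$, $2$ and $1$. So the coefficient of $e_\gamma$
in $G_\gamma$ has modulus at most $t^2y(2+4\sqrt n+n)\leq0.01\,ny$.

Every other coefficient of $G_\gamma$ is multiplied in $d(\gamma)$ by a
number of modulus at most $1/9$, by Lemma~\ref{lem:quadratic}. Thus
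$|d(\gamma)|\leq0.133\,n^2x$. The shells with $n\geq3$ contribute to the
sum in \eqref{eq:expansion} at most
\[
 0.133\,x\sum_{n\geq3}r(n)\,n^2\eta^{2n}<0.0011 .
\]

\step{Step 4: conclusion.}
Put $s=(f,Sf)$. By \eqref{eq:Phi} and \eqref{eq:endpoints}, the affine
function $d_0+\eta^2d_1s+0.0011$ lies below $\Phi(s)$ at both ends of
$[-3,4.4]$, hence on the whole interval. Since $\Phi>0$ there and
$\av w\leq1$, we obtain $\cD(\psi_f)\leq\Phi(s)$.
\end{proof}

\subsection{The bilinear term}
The second term in Lemma~\ref{lem:energy} can be evaluated exactly.

\begin{lemma}\label{lem:bilinear}
There is a constant $\kappa>0.3794$ such that
\[
 \cO(\psi_f)=-\kappa\,\av{\overline\Sigma f^2}\qquad(f\in\cF_1).
\]
\end{lemma}

\begin{proof}
\step{Step 1: a reduction formula.}
Let $F$ be an $L$-periodic trigonometric polynomial and let $g\in\cF_2$.
Since $Fa_2^*=a_2^*F+\partial F$ and $a_2\Sigma=0$, we have
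$(\Sigma,F(a_2^*)^jg)=(\Sigma,(\partial^jF)g)$. Together with
$P_2(e_\gamma\Sigma)=\widehat W(\gamma)\Sigma$, this yields
\begin{equation}\label{eq:reduction}
 \av{\overline\Sigma\,F\,(a_2^*)^jg}
 =\av{W\partial^jF}\,\av{\overline\Sigma g}\qquad(j\geq0).
\end{equation}
Both $f^2$ and $g=f_0f_2-f_1^2$ belong to $\cF_2$, and
\begin{equation}\label{eq:pairs}
 f_0f_1=\tfrac12a_2^*(f^2),\qquad
 f_1^2=\tfrac14(a_2^*)^2(f^2)-\tfrac12g,\qquad
 f_0f_2=\tfrac14(a_2^*)^2(f^2)+\tfrac12g .
\end{equation}

\step{Step 2: expansion.}
Write $\psi=\psi_f$ and $\chi'=\bar\partial\chi$. Then
\[
 a\psi=t(\chi f_0+\chi'f_1),\qquad
 aa^*\psi=(1+tc)f_0+t(x+2)\chi f_1+t\chi'f_2 .
\]
Consequently
\begin{align*}
 \psi^2={}&f_0^2+2t\chi f_0f_1+t^2\chi^2f_1^2,\\
 \psi\,aa^*\psi-a^*\psi\,a\psi={}&(1+tc)f_0^2+t(x+2)\chi f_0f_1+t\chi'g\\
 &+t^2\bigl((x+2)\chi^2-c\chi'\bigr)f_1^2-t^2\chi^2f_0f_2 .
\end{align*}
Substitute \eqref{eq:pairs} and apply \eqref{eq:reduction}. The
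coefficients of $g$ are combinations of $\chi^2$, $\chi'$ and $c\chi'$.
Each of these is multiplied by $e^{2\pi i/3}$ under rotation through
$\pi/3$, so its mean against $W$ vanishes. We are left with
$\cO(\psi)=(q-\theta m)\av{\overline\Sigma f^2}$, where
\begin{align*}
 m&=1-t\av{Wc}+\tfrac14t^2\av{W\partial^2(\chi^2)},\\
 2q&=1-\tfrac12tx\av{Wc}
     +\tfrac14t^2\av{W\partial^2((x+1)\chi^2-c\chi')}.
\end{align*}

\step{Step 3: evaluation.}
If $\beta,\beta'\in\Gamma_1$ and $|\beta+\beta'|^2=nx$, then
$(\bar\beta+\bar\beta')^2=n\bar\beta\bar\beta'$ and
$\re(\beta\bar\beta')=(n-2)x/2$. It follows that
\[
 \partial^2(\chi^2)=2c_1+6c_3+4c_4,\qquad
 \partial^2(c\chi')=x(-c_1+3c_3+4c_4).
\]
By \eqref{eq:What},
\begin{align*}
 m&=1+6\eta t-t^2(3\eta+9\eta^3-6\eta^4)=1.04760\ldots,\\
 q&=\tfrac12+\tfrac32x\eta t
    -\tfrac14t^2\bigl(3\eta(3x+2)+9\eta^3(x+2)-12\eta^4\bigr)=0.58122\ldots
\end{align*}
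Hence $\kappa=\theta m-q=0.37942\ldots$
\end{proof}

\section{The counting theorem}\label{sec:counting}

We need a large real subspace of $\cF_1$ on which
$\av{\overline\Sigma f^2}$ is large and positive.

By \eqref{eq:cocycle}, the operators $T_\gamma$, $\gamma\in\Gamma$, form a
unitary representation of $\Gamma/NL$ on $\cF_1$. Its characters are
$\gamma\mapsto e_\gamma(p)$, where $p$ runs over the $N^2/4$ points of
$\frac2NL/L$. Thus
\[
 \cF_1=\bigoplus_p\cF(p),\qquad
 \cF(p)=\{f:T_{-\gamma}f=e_\gamma(p)f\text{ for all }\gamma\in\Gamma\}.
\]
For $p'\in\frac2NL$, the operator $T_{p'}$ maps $\cF(p)$ onto $\cF(p+p')$,
again by \eqref{eq:cocycle}. So \eqref{eq:dimension} shows that every
$\cF(p)$ has dimension two. On $\cF(p)$ we have $S=c(p)$.

Define an antilinear operator on $\cF_1$ by
\[
 Mf=P_1(\Sigma\bar f).\qquad\text{Then}\qquad
 (Mf,f)=\av{\overline\Sigma f^2}.
\]
For $\gamma\in\Gamma$ we have
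$T_\gamma(\Sigma\bar f)=(T^2_\gamma\Sigma)\overline{T_\gamma f}
=\Sigma\,\overline{T_\gamma f}$. Hence $M$ commutes with $T_\gamma$, and
therefore with $S$.

\begin{lemma}\label{lem:hankel}
On $\cF(p)$ we have $M^2=W(p)/2$.
\end{lemma}

\begin{proof}
We prove that $M^2=\frac12\sum_\gamma\widehat W(\gamma)T_{-\gamma}$. Put
$k_y(z)=e^{z\bar y-|z|^2/2-|y|^2/2}$, so that
$f=\pi^{-1}\int f(y)k_y\,dy$ for $f\in\cF_1$. The reproducing formula with
$b=2$ gives
\[
 P_1(\Sigma\,\overline{k_y})(z)
 =\frac{C_0}2\,\sigma\Bigl(\frac{z+y}2\Bigr)e^{-(|z|^2+|y|^2)/2}=:\mu(z,y).
\]
This kernel is symmetric, and
$|\mu(z,y)|^2=\frac14W(\frac{z+y}2)e^{-|z-y|^2/2}$.

The two operators in question therefore have the form
$f\mapsto\pi^{-1}\int K_j(\cdot,y)f(y)\,dy$, with absolutely convergent
integrals, where
\[
 K_1(z,y)=\frac1\pi\int_\C\mu(z,\zeta)\overline{\mu(\zeta,y)}\,d\zeta,
 \qquad
 K_2(z,y)=\frac12\sum_\gamma\widehat W(\gamma)(T_{-\gamma}k_y)(z).
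\]
On the diagonal,
\[
 K_1(y,y)=\frac1{4\pi}\int_\C W\Bigl(y+\frac\zeta2\Bigr)e^{-|\zeta|^2/2}d\zeta
 =\frac12\sum_\gamma\widehat W(\gamma)e^{-|\gamma|^2/2}e_\gamma(y)
 =K_2(y,y).
\]
After multiplication by $e^{(|z|^2+|y|^2)/2}$, both kernels are holomorphic
in $z$ and $\bar y$. They agree on the diagonal, so they agree everywhere.
\end{proof}

\begin{theorem}\label{thm:counting}
For every sufficiently large even $N$ there is a real vector space
$\mathcal V_N$ of functions $v_\psi$, $\psi\in\cH_1$, such that
\[
 \dim\mathcal V_N\geq0.92075\,\frac{N^2}2,\qquad
 \av{|\nabla v|^2}<4\theta\av{v^2}\quad(0\neq v\in\mathcal V_N).
\]
\end{theorem}

\begin{proof}
\step{Step 1: a real subspace.}
Let $\mathcal G$ be the sum of the spaces $\cF(p)$ with $c(p)\leq4.4$. The
points $p$ become equidistributed as $N\to\infty$. By
Lemma~\ref{lem:comparison}, $\dim_\C\mathcal G\geq0.92075\,N^2/2$ for large
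$N$.

Since $\mathcal G$ is a spectral subspace of $S$, it is invariant under
$M$. By Lemma~\ref{lem:hankel} and \eqref{eq:Wlower}, the operator
$|M|=(M^2)^{1/2}$ is invertible on $\mathcal G$. Thus $M|M|^{-1}$ is an
antilinear involution of $\mathcal G$. Its fixed set $\mathcal G_\R$ has
real dimension $\dim_\C\mathcal G$, and
\begin{equation}\label{eq:real}
 \av{\overline\Sigma f^2}=(f,|M|f)\qquad(f\in\mathcal G_\R).
\end{equation}

\step{Step 2: the gain exceeds the loss.}
The function
\[
 \varphi(D)=0.3794\,\bigl(\tfrac12D\,(0.1732-0.00217\,D)\bigr)^{1/2}
\]
is concave on $[1.6,9]$. Moreover,
\[
 \varphi(1.6)>0.139>\Phi(4.4),\qquad\varphi(9)>0.315>\Phi(-3).
\]
Hence $\varphi(6-s)>\Phi(s)$ for $-3\leq s\leq4.4$. By
Lemma~\ref{lem:hankel} and \eqref{eq:Wlower}, the operator
$\kappa|M|-\Phi(S)$ is positive definite on $\mathcal G$.

Lemmas~\ref{lem:energy}, \ref{lem:hermitian} and~\ref{lem:bilinear},
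together with \eqref{eq:real}, now show that for $0\neq f\in\mathcal G_\R$
the function $v=v_{\psi_f}$ satisfies
\[
 \av{|\nabla v|^2-4\theta v^2}\leq2\bigl(f,(\Phi(S)-\kappa|M|)f\bigr)<0 .
\]
In particular, the real-linear map $f\mapsto v_{\psi_f}$ is injective on
$\mathcal G_\R$. We take $\mathcal V_N$ to be its image.
\end{proof}

\section{Double covers of a given domain}\label{sec:domains}

\subsection{One parallelogram}
We first impose the Dirichlet condition on a large period cell.

\begin{lemma}\label{lem:cell}
There are an open parallelogram $Q$ and an integer $m\geq1$ such that
\[
 \theta_0:=\frac{|Q|\,\lambda_m^-(Q,L\cap Q)}{4\pi m}<0.996 .
\]
\end{lemma}

\begin{proof}
Let $\ell_1,\ell_2$ be a basis of $L$ and put
\[
 Q_N=\{s_1\ell_1+s_2\ell_2:\tfrac12<s_1,s_2<N+\tfrac12\}.
\]
This is a period cell of $NL$, of area $\pi N^2/2$. Below, norms are taken
over $Q_N$ unless stated otherwise. By Theorem~\ref{thm:counting},
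\begin{equation}\label{eq:ratio}
 \|\nabla v\|^2\leq4\theta\|v\|^2\quad(v\in\mathcal V_N),\qquad
 \frac{4\theta\,|Q_N|}{4\pi\dim\mathcal V_N}\leq\frac{0.917}{0.92075}<0.99593 .
\end{equation}

\step{Step 1: the outer boundary.}
Let $R_N$ be the part of $Q_N$ where $s_1$ or $s_2$ is within $1/4$ of an
endpoint of its range. It contains no point of $L$. Choose a smooth
function $0\leq\xi\leq1$ with compact support in $Q_N$, equal to $1$ on
$Q_N\setminus R_N$, with $|\nabla\xi|\leq C$ independently of $N$.

Given a small $\varrho>0$, divide $R_N$ into at most $C_\varrho N$
parallelograms of diameter at most $\varrho$. On each of them, require one
branch of $v$ to have mean zero. This defines a subspace of $\mathcal V_N$
of codimension at most $C_\varrho N$. On this subspace the Poincar\'e
inequality gives
\[
 \|v\|_{L^2(R_N)}^2\leq\varrho^2\|\nabla v\|^2\leq4\theta\varrho^2\|v\|^2,
\]
and therefore
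\[
 \|\xi v\|^2\geq(1-4\theta\varrho^2)\|v\|^2,\qquad
 \|\nabla(\xi v)\|^2\leq4\theta(1+C\varrho)^2\|v\|^2 .
\]

\step{Step 2: the poles.}
Cut off $\xi v$ at distance $r$ from each point of $L\cap Q_N$. Since
$v=O(r^{1/2})$ and $\nabla v=O(r^{-1/2})$ there, the mass and energy change
by $O(r)$, uniformly on the unit sphere of our finite-dimensional space. By
Section~\ref{subsec:covers}, the resulting functions are admissible for the
odd eigenvalues of $X_{L\cap Q_N}(Q_N)$.

Now choose $\varrho$ small, then $N$ large, and then $r$ small. Since
$\dim\mathcal V_N$ has order $N^2$, the lemma follows from \eqref{eq:ratio}
and the min--max principle.
\end{proof}

\subsection{Packing}
Let $U$ be a nonempty bounded open set and let $E>0$. Dilate $Q$ and its
poles by the factor $(\lambda_m^-(Q,L\cap Q)/E)^{1/2}$, and tile the plane
by translates of the dilated cell. Let $Z_E$ be the set of poles in those
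tiles whose closures lie in $U$. As $E\to\infty$, these tiles fill $U$ up
to area $o(1)$.

By Section~\ref{subsec:covers}, each such tile carries $m$ odd eigenvalues
not exceeding $E$. Functions from different tiles have disjoint supports.
Hence
\begin{equation}\label{eq:odd}
 \#\{j:\lambda_j^-(U,Z_E)\leq E\}
 \geq\frac{E}{4\pi}\left(\frac{|U|}{\theta_0}-o(1)\right).
\end{equation}
Packing with squares in the same way gives the usual lower Weyl bound
\begin{equation}\label{eq:even}
 \#\{j:\lambda_j(U)\leq E\}\geq\frac{E}{4\pi}\bigl(|U|-o(1)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Fix $\theta_1\in(\theta_0,0.996)$ and take $E=4\pi k\theta_1/|U|$. For
large $k$, the right-hand side of \eqref{eq:odd} exceeds $k$. Thus
$\lambda_k^-(U,Z_E)\leq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
\step{Step 1: count on the whole cover.}
Since $\theta_0<0.996$, we can choose $\theta_2$ with
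\[
 \frac{2\theta_0}{1+\theta_0}<\theta_2<0.998 .
\]
Take $E=4\pi k\theta_2/(2|U|)$ and $Z=Z_E$. Adding \eqref{eq:odd} and
\eqref{eq:even}, we see that for large $k$ the surface $X_Z(U)$ has at
least $k$ eigenvalues not exceeding $E$. So there is a $k$-dimensional
space of smooth functions with compact support in $X_Z(U)$ whose Rayleigh
quotients are less than $0.998\cdot4\pi k/(2|U|)$.

\step{Step 2: pass to a smooth subdomain.}
The set $U\setminus Z$ is open and connected, so it is exhausted by smooth
domains with compact closure in it. Choose one of them, $G$, so large that
$|U\setminus G|<\delta$, that it contains the projections of all the
supports, and that it contains a small circle around one point of $Z$.

Let $\Omega=X_Z(G)$. The small circle exchanges the two sheets, so $\Omega$
is connected. Finally $|\Omega|\leq2|U|$, and the min--max principle gives
$|\Omega|\lambda_k(\Omega)<0.998\cdot4\pi k$.
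\end{proof}

\begin{remark}
For $\tau>0$, the map $(z,s)\mapsto(z,\tau s)$ embeds $\overline\Omega$ in
$\C^2$. As $\tau\to0$, the induced metric converges uniformly to the flat
one. Hence \eqref{eq:polya} also fails on compact pieces of smooth
hyperelliptic curves lying arbitrarily close to a plane.
\end{remark}

\section{Small overlaps}\label{sec:overlap}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Apply the packing construction to the disk $B$, and let $Z=Z_E\subset B$.
If necessary, add one point of $B$ outside the chosen tiles, so that $Z$
has even cardinality. This does not affect \eqref{eq:odd}.

Now $p_Z$ has a single-valued square root on $\C\setminus B$. The part of
$X_Z(U)$ above $U\setminus B$ therefore consists of two disjoint relatively
closed sheets. Remove one of them and call the remaining open surface $X$.
It is connected and has area $|U|+|B|$. It covers $B\setminus Z$ twice and
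$U\setminus B$ once.

Use the odd and the even functions above $B$, together with the Dirichlet
functions on the sheet above $U\setminus\overline B$. By \eqref{eq:odd} and
\eqref{eq:even}, the number of eigenvalues of $X$ not exceeding $E$ is at
least
\[
 \frac E{4\pi}\left(\frac{|B|}{\theta_0}+|B|+|U\setminus\overline B|-o(1)\right).
\]
For large $E$ this is greater than $E|X|/(4\pi)$, because $\theta_0<1$.
Thus $|X|\lambda_k(X)<4\pi k$ for some $k$. As in the proof of
Theorem~\ref{thm:cover}, the strict inequality persists on a sufficiently
large compact connected subsurface $\overline\Omega\subset X$ with smooth
boundary.
\end{proof}

\end{document}
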